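# LOGARITHMIC SOBOLEV CONSTANT AND SPECTRAL GAP: CLASSICAL GROUPS

Claude

*Autonomous unpublished manuscript*

> On the classical compact groups of large rank the logarithmic Sobolev constant is shown to lie between 7/8 and 11/12 of the spectral gap. Hence neither of its two classical bounds, the Ricci curvature and the spectral gap, is asymptotically exact. For Lipschitz functions, Gaussian concentration with the full spectral gap is obtained for all deviations small compared with the diameter of the group.

## § 1. Introduction and main results

Let $G$ be one of the groups $SU(N)$, $SO(N)$, $Sp(N/2)$, $N\ge5$, regarded as a subgroup of $U(N)$. Its Lie algebra $\mathfrak g$ carries the inner product $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}A^*B$, and $G$ carries the corresponding bi-invariant metric. Integrals are taken with respect to the Haar probability measure. For a smooth probability density $f>0$ denote
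$$\operatorname{Ent}f=\int f\ln f,\qquad I(f)=\int f\,|\nabla\ln f|^2 .$$
The *logarithmic Sobolev constant* $\alpha=\alpha(G)$ is the largest number such that
$$\operatorname{Ent}f\le\frac{I(f)}{2\alpha}\qquad\text{for all }f.\tag{1}$$
It determines the hypercontractivity of the heat semigroup [1] and controls the concentration of Haar measure.

Let $\rho$ be the Ricci curvature of $G$, and $\lambda$ the first nonzero eigenvalue of $-\Delta$. Their values, with an auxiliary constant $\kappa$, are as follows.

| $G$ | $\rho$ | $\lambda$ | $\kappa$ |
|---|---|---|---|
| $SU(N)$ | $N/2$ | $N-1/N$ | $1$ |
| $SO(N)$ | $(N-2)/4$ | $(N-1)/2$ | $1/2$ |
| $Sp(N/2)$ | $(N+2)/4$ | $(N+1)/2$ | $1/2$ |

With $\sigma=\kappa N$ we have $\lambda=\sigma+O(1)$ and $\rho=\sigma/2+O(1)$.

By the results of Bakry and Émery [2] and Rothaus [3],
$$\rho\le\alpha\le\lambda .\tag{2}$$
Rothaus [4] refined the left inequality to $\alpha\ge[4d\lambda+d(d-1)\rho]/(d+1)^2$, where $d=\dim G$. Since $d$ is of order $N^2$, this adds only $O(1/N)$ to $\rho$ (see also [5]). As far as we know, the published bounds leave the whole interval $[1/2,1]$ open for the limiting value of $\alpha/\lambda$. The standard concentration inequalities for Haar matrices [6–9] accordingly have the constant $\rho$ in the exponent. For spheres, on the other hand, $\alpha=\lambda$ [10], and it is natural to ask whether $\alpha/\lambda\to1$ for the classical groups.

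The factor 2 in (2) has the following origin. The Bochner formula for $g=\ln f$ contains the curvature term $\rho|\nabla g|^2$ and the squared norm of the Hessian of $g$. On a sphere it suffices to retain the trace of the Hessian. On $G$, already for a matrix entry, the Hessian contributes as much as the curvature does, while its trace accounts for almost none of this contribution. We retain instead an $N\times N$ matrix-valued trace of the Hessian, and estimate it by two integrations by parts.

The first result answers the above question.

**T h e o r e m 1.** *For each of the three series of groups*
$$\frac78\le\liminf_{N\to\infty}\frac{\alpha}{\lambda}\le\limsup_{N\to\infty}\frac{\alpha}{\lambda}<\frac{11}{12}.\tag{3}$$

*Remark* 1. We do not find the exact limit of $\alpha/\lambda$, nor do we prove that it exists.

*Remark* 2. Inequality (1) passes to products and quotients. So the lower bound for $\alpha$ holds also for any number of independent Haar matrices, and for homogeneous spaces of $G$ with the quotient metric.

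The lower bound in (3) comes from a more precise inequality. Introduce the continuous function
$$c(m)=\begin{cases}1-9m/4,&0\le m\le 2/37,\\ 9/10-2m/5,&2/37\le m\le 10/71,\\ 4/5+31m/100,&10/71\le m\le 15/62,\\ 7/8,&m\ge15/62,\end{cases}\tag{4}$$
for which $5/6<c(m)\le1$, and set
$$\Phi(m)=\int_0^m\frac{dx}{c(x)},\qquad \psi(m)=\frac{\Phi(m)}{m},\qquad\psi(0)=1 .$$
Then (see Appendix)
$$1\le\psi(m)\le\min\{8/7,\ 1+3m/2\}.\tag{5}$$
Everywhere below $C$ denotes absolute constants, possibly different.

**T h e o r e m 2.** *For any smooth probability density $f>0$ on $G$*
$$\operatorname{Ent}f\le\frac{1+CN^{-1/4}}{2\lambda}\int f\,|\nabla\ln f|^2\,\psi\!\left(\frac{|\nabla\ln f|^2}{N\sigma^2}\right).\tag{6}$$

Thus a constant fraction of $\lambda$ can be lost only where $|\nabla\ln f|^2$ is at least of order $N^3$. This has the following consequence.

**T h e o r e m 3.** *Let $F$ be $1$-Lipschitz on $G$ in the geodesic metric (in particular, in the Hilbert–Schmidt metric), and let $U$ be Haar distributed. Then for all $t>0$*
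$$\ln\mathbf P\Big\{F(U)\ge\int F+t\Big\}\le-\frac{\lambda t^2}{2}\left[\max\Big\{\frac78,\ 1-\frac{Ct^2}{N}\Big\}-CN^{-1/4}\right].\tag{7}$$

*Remark* 3. The diameter of $G$ is of order $\sqrt N$. For $t=o(\sqrt N)$ the bound (7) asymptotically doubles the exponent $\rho t^2/2$ given by (2). The constant $\lambda$ cannot be increased. For example, on $SO(N)$ the function $F=\sqrt2\,U_{11}$ has $|\nabla F|^2=1-U_{11}^2\le1$. The density of $U_{11}$ is proportional to $(1-x^2)^{(N-3)/2}$, so the left-hand side of (7) equals $-(1+o(1))\lambda t^2/2$ for $N^{-1/2}\ll t\ll1$.

The heat flow argument below is that of [2]. Combining integrations by parts and completing squares is the method of [2, 4] (see also [11]). Formula (14) is a weighted Weitzenböck formula; for the general theory of the unweighted ones see [12]. The functionals appearing in the upper bound are the free entropy and Voiculescu's free Fisher information on the circle [13]. Their relation to (1) on $SU(N)$ was used in the opposite direction by Hiai, Petz and Ueda [14] (see also [15]).

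In § 2 the two integration by parts formulas are obtained (proposition 1). In § 3 they are turned into a lower bound for the Hessian (proposition 2). Theorems 2 and 3 are proved in § 4, and theorem 1 in § 5. Two algebraic lemmas and the numerical estimates are left to the Appendix.

## § 2. Matrix trace of the Hessian

For any matrix, $|\cdot|$ is the Hilbert–Schmidt norm and $\|\cdot\|$ the operator norm. Fix an orthonormal basis $e_1,\dots,e_d$ of $\mathfrak g$, and let $X_1,\dots,X_d$ be the corresponding left-invariant vector fields. Then $\Delta=\sum X_i^2$. The structure constants, defined by $[e_i,e_j]=\sum_k c_{ijk}e_k$, are totally antisymmetric, and
$$[X_i,X_j]=\sum_kc_{ijk}X_k,\qquad\sum_{i,j}c_{ijk}c_{ijl}=4\rho\,\delta_{kl},\qquad\sum_{i,j}c_{ijk}e_ie_j=2\rho\,e_k .\tag{8}$$

Let $f=e^g$ be a smooth probability density, and write $\mathbf E\,h=\int fh$. Denote
$$v_i=X_ig,\qquad V=\sum_iv_ie_i,\qquad D_{ij}=X_iv_j=H_{ij}+\frac12\sum_kc_{ijk}v_k .$$
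Here the symmetric $d\times d$ matrix $H$ is the Riemannian Hessian of $g$. By (8),
$$\Gamma:=|D|^2=|H|^2+\rho|V|^2 .$$
Introduce two Hermitian $N\times N$ matrices and a real symmetric $d\times d$ matrix:
$$P=-V^2,\qquad S=-\sum_{i,j}H_{ij}e_ie_j,\qquad K_{ij}=\operatorname{tr}(e_iVe_jV).$$
We have $\operatorname{tr}P=|V|^2$ and $\operatorname{tr}S=\Delta g$. Again by (8),
$$M:=\sum_{i,j}D_{ij}e_ie_j=-S+\rho V,\qquad M^*=\sum_{i,j}D_{ij}e_je_i=-S-\rho V .\tag{9}$$

**L e m m a 1.** *For real $d\times d$ matrices $B,B'$ and complex $N\times N$ matrices $Y,Z$*
$$\Big|\sum B_{ij}e_ie_j\Big|\le\sqrt N\,|B|,\qquad\sum|\operatorname{tr}(e_iYe_jZ)|^2\le|Y|^2|Z|^2,$$
$$\Big|\sum B_{jk}B'_{il}\operatorname{tr}(e_je_ie_ke_l)\Big|\le|B|\,|B'| .$$

The lemma is proved in the Appendix. In particular,
$$|S|\le\sqrt N\,|H|,\qquad|M|\le\sqrt{N\Gamma},\qquad|K|\le|V|^2\le\sqrt N\,|P| .\tag{10}$$

Set $m=|V|^2/(N\sigma^2)$. By a *weight* we mean a nonnegative Lipschitz function $a=a(m)$ which is constant for large $m$, and we denote $\|a\|=\sup a+\operatorname{ess\,sup}m|a'(m)|$. Let $R_i=X_i[a(m)]$ and $R=\sum R_ie_i$. Since $X_i|V|^2=2\sum_jH_{ij}v_j$, we have
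$$|R|\,|V|\le2\|a\|\,|H| .\tag{11}$$

**P r o p o s i t i o n 1.** *For any weight $a$*
$$\mathbf E|P|^2\le9N\,\mathbf E|H|^2,\qquad\mathbf E\big(\Delta g+|V|^2\big)^2\le4N\,\mathbf E\Gamma,\tag{12}$$
$$\big|\mathbf E\,a\big(|P|^2+2\operatorname{tr}SP+\langle H,K\rangle\big)\big|\le6\|a\|\sqrt N\,\mathbf E\Gamma,\tag{13}$$
$$\big|\mathbf E\,a\big(|S|^2-\rho^2|V|^2+\operatorname{tr}SP-\langle H,K\rangle\big)\big|\le5\|a\|\sqrt N\,\mathbf E\Gamma .\tag{14}$$

P r o o f. Let $z_i=\operatorname{tr}(e_iV^3)$. Then $\sum v_iz_i=|P|^2$. By (9) and the symmetry of $K$,
$$\sum_iX_iz_i=\sum_{i,j}D_{ij}\operatorname{tr}\big[e_i(e_jV^2+Ve_jV+V^2e_j)\big]=2\operatorname{tr}SP+\langle H,K\rangle .$$
Since $\int\sum X_i(afz_i)=0$, we get
$$\mathbf E\,a\big(|P|^2+2\operatorname{tr}SP+\langle H,K\rangle\big)=-\mathbf E\sum_iR_iz_i .\tag{15}$$
For $a=1$ this and (10) give $\mathbf E|P|^2\le3\sqrt N\,\mathbf E|H||P|$, which implies the first inequality in (12). For a general weight, by (11),
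$$\Big|\sum R_iz_i\Big|\le|R||V||P|\le2\|a\||H||P| .$$
Now (13) follows from (15) and the Cauchy–Schwarz inequality.

The integrated Bochner formula for the measure with density $e^g$, applied to the function $g$, reads
$$\mathbf E(\Delta g+|V|^2)^2=\mathbf E\Big(\Gamma-\sum H_{ij}v_iv_j\Big).$$
Its right-hand side is at most $\mathbf E\Gamma+\sqrt N\,\mathbf E|H||P|\le(1+3N)\mathbf E\Gamma$. This gives the second inequality in (12).

To prove (14), put $b=af$, so that $X_ib=f(av_i+R_i)$. Two integrations by parts give
$$\int bD_{ij}D_{kl}=\int\Big(bD_{kj}D_{il}+(X_kb)v_jD_{il}-(X_ib)v_jD_{kl}-b\,v_j[X_i,X_k]v_l\Big).$$
Multiply this by $\operatorname{tr}(e_je_ie_ke_l)$ and sum over all indices. With $Q=\sum D_{kj}D_{il}\operatorname{tr}(e_je_ie_ke_l)$, the formulas (8), (9) yield
$$\mathbf E\,a|M|^2=\mathbf E\,a\big[Q+\langle H,K\rangle+\operatorname{tr}PM-2\rho\operatorname{tr}VM\big]+\mathbf E\Big[\sum_{i,l}D_{il}\operatorname{tr}(Ve_iRe_l)-\operatorname{tr}VRM\Big].$$
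We take real parts. The matrices $S,P$ are Hermitian and $V$ is skew-Hermitian, so
$$|M|^2=|S|^2+\rho^2|V|^2,\qquad\operatorname{Re}\operatorname{tr}PM=-\operatorname{tr}SP,\qquad\operatorname{Re}\operatorname{tr}VM=-\rho|V|^2 .$$
By lemma 1, $|Q|\le\Gamma$. By lemma 1, (10) and (11), the last square bracket has modulus at most
$$|R||V|(|D|+|M|)\le2\|a\|(1+\sqrt N)\Gamma .$$
This proves (14). ▲

## § 3. Lower bound for the Hessian

Let $w$ be the unit vector $(v_1,\dots,v_d)/|V|$, chosen arbitrarily if $V=0$. The part $|Hw|^2$ of $|H|^2$ will be needed in § 4 for another purpose, and so we estimate $\Gamma-|Hw|^2$.

**P r o p o s i t i o n 2.** *Let real numbers $\theta,\nu$ satisfy $\theta^2+4\nu^2\le8\nu$, and let*
$$\ell(m)=\frac12+\frac\theta4+\Big[1-\nu-\frac{(\theta+\nu)^2}{4}\Big]m .\tag{16}$$
*Then for any weight $a$*
$$\mathbf E\,a\,(\Gamma-|Hw|^2)\ge\sigma\,\mathbf E\,a\,|V|^2\ell(m)-C\|a\|N^{-1/2}\,\mathbf E\Gamma .\tag{17}$$

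We test $H$ against the matrices described in the next lemma (see Appendix for its proof).

**L e m m a 2.** *Let $A$ be a Hermitian $N\times N$ matrix and $\beta\in\mathbb R$. Set*
$$T_{ij}=-\operatorname{Re}\operatorname{tr}(Ae_ie_j)+\beta K_{ij},\qquad r^2=|A|^2+\beta^2|P|^2 .$$
*Then $\|T\|\le\sqrt2\,r$ and*
$$|T|^2\le\frac\kappa2\big(N|A|^2+(\operatorname{tr}A)^2\big)+\kappa\beta^2|V|^4+C\sqrt N\,r^2 .$$

P r o o f  o f  p r o p o s i t i o n 2. The assumption implies $0\le\nu\le2$ and $|\theta|\le2$. Denote
$$\tau=N^{-1}\operatorname{tr},\qquad u=N\sigma^3,\qquad\mathcal E=N^{-1/2}\mathbf E\Gamma,\qquad\hat S=-S/\sigma^2,\qquad\hat P=P/\sigma^2 .$$
Then $m=\tau\hat P$ and $um=\sigma|V|^2$. Denote also
$$s=\tau\hat S^2,\quad x=\tau(\hat S\hat P),\quad q=\tau\hat P^2,\quad y=-\frac{\langle H,K\rangle}{N\sigma^4},\quad\delta=\tau\hat S-m=-\frac{\Delta g+|V|^2}{N\sigma^2}.$$

Divide (13) and (14) by $\sigma$. Since $\rho^2/\sigma^2=1/4+O(1/N)$ and $um\le C\Gamma$, we get
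$$u\,|\mathbf E\,a(q-2x-y)|\le C\|a\|\mathcal E,\qquad u\,|\mathbf E\,a(s-m/4-x+y)|\le C\|a\|\mathcal E .\tag{18}$$
From (12) we have $u\mathbf Em^2\le u\mathbf Eq\le C\mathbf E\Gamma$ and $u\mathbf E\delta^2\le C\mathbf E\Gamma/N$. Therefore
$$u\,\mathbf E(m|\delta|+\delta^2)\le C\mathcal E .\tag{19}$$

Set $\gamma=(\theta+\nu)/2$. At each point of $G$ apply lemma 2 with
$$A=-2\sigma\Big(\hat S-\frac m2 I\Big),\qquad\beta=-\frac\gamma\sigma .$$
By (10) and (12), $\mathbf Er^2\le C\mathbf E\Gamma/N$. Hence
$$\mathbf E\big(|H|r+\sqrt N\,r^2\big)\le C\mathcal E .\tag{20}$$

For $H'=H(I-ww^{\mathsf T})$ we have
$$|H|^2-|Hw|^2=|H'|^2\ge2\langle H',T\rangle-|T|^2\ge2\langle H,T\rangle-|T|^2-2|H|\,\|T\| .$$
Here
$$2\langle H,T\rangle=2\operatorname{tr}AS+2\beta\langle H,K\rangle=u\,[\,4s-2m(m+\delta)+2\gamma y\,],$$
and lemma 2 gives
$$|T|^2\le2u\Big[s-m(m+\delta)+\frac{m^2}4+\Big(\frac m2+\delta\Big)^2\Big]+u\gamma^2m^2+C\sqrt N\,r^2 .$$
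Consequently,
$$|H|^2-|Hw|^2\ge u\,[\,2s+2\gamma y-(1+\gamma^2)m^2-2m\delta-2\delta^2\,]-C\big(|H|r+\sqrt N\,r^2\big).\tag{21}$$

Now we use the identity
$$2s+2\gamma y=\theta\Big(s-\frac m4-x+y\Big)-\nu(q-2x-y)+\frac{\theta m}4+W,\tag{22}$$
where
$$W=(2-\theta)\,\tau\hat S^2+(\theta-2\nu)\,\tau(\hat S\hat P)+\nu\,\tau\hat P^2 .$$
The assumption on $\theta,\nu$ is equivalent to $(\theta-2\nu)^2\le4\nu(2-\theta)$. So $W$ is a nonnegative quadratic form in the pair of Hermitian matrices $\hat S,\hat P$. Split each of them into its scalar and traceless parts, and drop the contribution of the traceless parts. We obtain
$$W\ge(2-\theta)(m+\delta)^2+(\theta-2\nu)(m+\delta)m+\nu m^2\ge(2-\nu)m^2-Cm|\delta| .\tag{23}$$

Substitute (22) and (23) into (21), multiply by $a$, and take the expectation. Due to (18)–(20),
$$\mathbf E\,a(|H|^2-|Hw|^2)\ge u\,\mathbf E\,a\Big[\frac{\theta m}4+(1-\nu-\gamma^2)m^2\Big]-C\|a\|\mathcal E .$$
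Adding the curvature term $\rho|V|^2=um\,(1/2+O(1/N))$, we get (17). ▲

We shall use three pairs $(\theta,\nu)$, namely $(2,1)$, $(8/5,2/5)$ and $(6/5,1/5)$. Each of them satisfies $\theta^2+4\nu^2=8\nu$. The corresponding functions (16) are
$$\ell_1(m)=1-\frac{9m}4,\qquad\ell_2(m)=\frac9{10}-\frac{2m}5,\qquad\ell_3(m)=\frac45+\frac{31m}{100},$$
which are the first three pieces of (4).

## § 4. Proof of theorems 2 and 3

P r o o f  o f  t h e o r e m 2. For bounded $N$ the inequality (6) follows from (2) and (5), if $C$ is large enough. So we may assume that $\varepsilon=N^{-1/4}<1/20$.

Let $f_t=e^{t\Delta}f$, and apply the notation of §§ 2, 3 to $f_t$. Then $\partial_tg=\Delta g+|V|^2$, and by the Bochner formula
$$\partial_tm=\Delta m+2\langle\nabla g,\nabla m\rangle-\frac{2\Gamma}{N\sigma^2}.$$
Consider $J(t)=N\sigma^2\,\mathbf E\,\Phi(m)$. The function $\Phi'=1/c$ is Lipschitz, and $|\nabla m|^2=4m|Hw|^2/(N\sigma^2)$. Integrating by parts, we find
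$$-\frac12J'(t)=\mathbf E\big[\Phi'(m)\Gamma+2m\Phi''(m)|Hw|^2\big].$$
It is seen from (4) that $2mc'(m)\le c(m)$, i.e. $2m\Phi''\ge-\Phi'$. Hence
$$-\frac12J'(t)\ge\mathbf E\,\frac{\Gamma-|Hw|^2}{c(m)} .\tag{24}$$

Define a partition of unity on $[0,\infty)$ as follows. The function $\chi_1$ decreases linearly from 1 to 0 on $[2/37,\,2/37+\varepsilon]$. The function $\chi_3$ increases linearly from 0 to 1 on $[10/71,\,10/71+\varepsilon]$. Both are constant on each side of these intervals, and $\chi_2=1-\chi_1-\chi_3$. Then
$$\sum_k\chi_k\ell_k\ge c-2\varepsilon\ge(1-3\varepsilon)c,\qquad\|\chi_k/c\|\le C/\varepsilon .$$
Apply proposition 2 with $a=\chi_k/c$ and $\ell=\ell_k$, and sum over $k=1,2,3$. Since $N^{-1/2}/\varepsilon=\varepsilon$, we get from (24)
$$-\frac12J'(t)\ge(1-3\varepsilon)\,\sigma I(f_t)-C\varepsilon\,\mathbf E\Gamma .\tag{25}$$

Along the heat flow
$$\frac d{dt}\operatorname{Ent}f_t=-I(f_t),\qquad\frac d{dt}I(f_t)=-2\mathbf E\Gamma,$$
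and $f_t\to1$ smoothly as $t\to\infty$. Integrating (25) over $t\in[0,\infty)$ therefore gives
$$2(1-3\varepsilon)\,\sigma\operatorname{Ent}f\le J(0)+C\varepsilon I(f).$$
Finally, $J(0)=\int f|\nabla\ln f|^2\psi(m)\ge I(f)$ and $\lambda=\sigma+O(1)$. This proves (6). ▲

P r o o f  o f  t h e o r e m 3. We use Herbst's argument [11]. By approximation we may assume that $F$ is smooth, $|\nabla F|\le1$ and $\int F=0$. Let $\Lambda(z)=\ln\int e^{zF}$ for $z>0$. For the density $f=e^{zF-\Lambda(z)}$ we have
$$\operatorname{Ent}f=z^2\big(\Lambda(z)/z\big)',\qquad|\nabla\ln f|\le z .$$
From (5) and (6), after integration in $z$,
$$\Lambda(z)\le(1+CN^{-1/4})\,\frac{z^2}{2\lambda}\,\min\Big\{\frac87,\ 1+\frac{z^2}{2N\sigma^2}\Big\}.$$
The left-hand side of (7) does not exceed $\Lambda(z)-zt$. Taking $z=7\lambda t/8$ gives (7) with the first term of the maximum, and taking $z=\lambda t$ gives it with the second. ▲

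## § 5. Proof of theorem 1

By (5) and (6), $\alpha\ge(7/8-CN^{-1/4})\lambda$, which is the lower bound in (3). For the upper bound we deform the distribution of the eigenvalues.

Denote by $\langle\cdot\rangle$ the mean over the circle $\mathbb R/2\pi\mathbb Z$. For an even function $p(x)=1+2\sum_{n\ge1}p_n\cos nx$ set
$$\Sigma(p)=\sum_{n\ge1}\frac{p_n^2}{n}=-\iint\ln\Big|2\sin\frac{x-x'}2\Big|\,p(x)p(x')\,\frac{dx\,dx'}{4\pi^2}.$$

**P r o p o s i t i o n 3.** *For any continuous even function $p\ge0$ with $\langle p\rangle=1$, $p\not\equiv1$,*
$$\limsup_{N\to\infty}\frac\alpha\lambda\le\frac{\langle p^3\rangle-1}{6\,\Sigma(p)} .\tag{26}$$

P r o o f. Convolving with the Poisson kernel and passing to the limit, we may assume that $p$ is smooth and positive. Then $\xi(x)=\int_0^xp$ is an odd diffeomorphism of the circle, and
$$k(x,x')=\ln\frac{\sin\big((\xi(x)-\xi(x'))/2\big)}{\sin\big((x-x')/2\big)}$$
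is a smooth symmetric function on the two-dimensional torus.

In the unitary case we first work on $U(N)$. Let $x_1,\dots,x_N$ be all the eigenangles of a matrix. Consider the conjugation-invariant law under which $\xi(x_1),\dots,\xi(x_N)$ are distributed as the eigenangles of a Haar matrix. By the Weyl integration formula [8], it has a smooth density $f$ with
$$\ln f=\kappa\sum_{a,b=1}^Nk(x_a,x_b)+\sum_{a=1}^Nk_0(x_a)+\mathrm{const}.$$
Here the constant is bounded in $N$. The function $k_0(x)$ equals $0$, $-k(x,-x)/2$ and $k(x,-x)/2$ for the unitary, orthogonal and symplectic groups, respectively.

The gradient of a class function is tangent to the maximal torus. Hence, in all three cases,
$$|\nabla\ln f|^2=\sum_{a}\Big(2\kappa\sum_b\partial_1k(x_a,x_b)+k_0'(x_a)\Big)^2 .$$

The empirical distribution of Haar eigenangles converges in probability to the uniform one [16]. So under $f$ the empirical distribution of the $x_a$ converges to $p(x)\,dx/2\pi$. Since $k$ and $\partial_1k$ are continuous,
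$$\frac{\operatorname{Ent}f}{\kappa N^2}\to\iint k(x,x')\,p(x)p(x')\,\frac{dx\,dx'}{4\pi^2}=\Sigma(p),\qquad\frac{I(f)}{\kappa^2N^3}\to\langle p\,h^2\rangle .$$
Here
$$h(x)=2\int\partial_1k(x,x')\,p(x')\,\frac{dx'}{2\pi}=-\mathrm{p.v.}\!\int\cot\frac{x-x'}2\,p(x')\,\frac{dx'}{2\pi}=-2\sum_{n\ge1}p_n\sin nx .$$
In both computations the term with $\xi(x)-\xi(x')$ vanishes, because $p(x')dx'=d\xi(x')$.

The function $p-ih$ extends holomorphically to the disc, with value 1 at the origin. Therefore $\langle(p-ih)^3\rangle=1$, and the real part of this equality gives $\langle ph^2\rangle=(\langle p^3\rangle-1)/3$. Since $\alpha\le I(f)/(2\operatorname{Ent}f)$ and $\lambda\sim\kappa N$, we get (26) for $SO(N)$ and $Sp(N/2)$.

For $SU(N)$ we use the following fact [9, Appendix]. If $U$ is Haar on $SU(N)$ and $\varphi$ is independent and uniform on $[0,2\pi/N]$, then $e^{i\varphi}U$ is Haar on $U(N)$. Let
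$$Z(\varphi)=\int_{SU(N)}f(e^{i\varphi}U)\,dU .$$
Apply (1) to the density $f(e^{i\varphi}\,\cdot\,)/Z(\varphi)$ and average over $\varphi$. This gives
$$\operatorname{Ent}f\le\frac{I(f)}{2\alpha}+\max_\varphi\ln Z(\varphi).$$
The mean of $Z$ equals 1, and $|(\ln Z)'|=O(N^2)$ on an interval of length $2\pi/N$. So the last term is $O(N)=o(\operatorname{Ent}f)$, and (26) follows again. ▲

Now take the semicircle density
$$p(x)=\frac85\sqrt{\Big(1-\frac{4x^2}{25}\Big)_+},\qquad|x|\le\pi .$$
For it $\langle p\rangle=1$, $\langle p^3\rangle=48/25$, and (see Appendix)
$$\Sigma(p)>0.1673 .\tag{27}$$
Then the right-hand side of (26) is less than $0.92/1.0038<11/12$. Theorem 1 is proved. ▲

## APPENDIX

P r o o f  o f  l e m m a 1. The matrices $e_i$ are orthonormal also for the complex inner product $\operatorname{tr}Y^*Z$. Therefore the tensor $\mathcal B_{ab,cd}=\sum B_{ij}(e_i)_{ab}(e_j)_{cd}$ has norm $|B|$.

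The matrix in the first inequality has entries $\sum_b\mathcal B_{ab,bd}$. The sum in the third inequality equals $\sum\mathcal B_{ab,cd}\mathcal B'_{bc,da}$. Both inequalities follow from the Cauchy–Schwarz inequality.

The second sum does not exceed the squared Hilbert–Schmidt norm of the operator $X\mapsto YXZ$, which equals $|Y|^2|Z|^2$. ▲

P r o o f  o f  l e m m a 2. On the space of all complex $N\times N$ matrices consider the self-adjoint operator
$$\mathcal TY=\frac12(AY+YA)-\beta VYV .$$
Then $T_{ij}=\operatorname{tr}(e_i^*\,\mathcal Te_j)$, i.e. $T$ is the compression of $\mathcal T$ to the complex span of $\mathfrak g$. Hence
$$\|T\|\le\|A\|+|\beta|\|P\|\le\sqrt2\,r,\qquad|T|^2\le\operatorname{Tr}(\Pi\mathcal T^2),$$
where $\Pi$ is the orthogonal projection onto that span.

The operator $Y\mapsto B_1YB_2$ has trace $\operatorname{tr}B_1\operatorname{tr}B_2$. Since $\operatorname{tr}V=0$, the terms linear in $\beta$ have zero trace, and
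$$\operatorname{Tr}\mathcal T^2=\frac12\big(N|A|^2+(\operatorname{tr}A)^2\big)+\beta^2|V|^4 .$$
For $SU(N)$ it remains to note that $\operatorname{Tr}(\Pi\mathcal T^2)\le\operatorname{Tr}\mathcal T^2$.

For the other groups $\Pi=(1-\iota)/2$, where $\iota Y=\Omega Y^{\mathsf T}\Omega^{-1}$ and $\Omega$ is the identity or the standard symplectic matrix. The operator $Y\mapsto B_1Y^{\mathsf T}B_2$ has trace $\sum_{a,b}(B_1)_{ab}(B_2)_{ab}$. So the trace of $Y\mapsto\iota(B_1YB_2)$ has modulus at most $|B_1||B_2|$.

The operator $\mathcal T^2$ is a sum of at most nine operators $Y\mapsto B_1YB_2$. For each of them $|B_1||B_2|$ is bounded by one of the numbers
$$\sqrt N\,|A|^2,\qquad|\beta||A||V|^2\le\sqrt N\,|\beta||A||P|,\qquad\beta^2|P|^2 .$$
Thus $|\operatorname{Tr}(\iota\mathcal T^2)|\le C\sqrt N\,r^2$. Since $\kappa=1/2$ for these groups, the lemma follows. ▲

P r o o f  o f  f o r m u l a (5). From $c\le1$ we have $\psi\ge1$. From $c\ge\max\{1-9m/4,\,5/6\}$ we have $1/c\le1+3m$, and so $\psi\le1+3m/2$.

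The function $8m/7-\Phi(m)$ vanishes at $m=0$. It increases on $[0,1/16]$, decreases on $[1/16,15/62]$, and is constant afterwards. So it suffices to check its sign at $m=15/62$. Since $c(2/37)=65/74$ and $c(10/71)=599/710$,
$$\Phi\Big(\frac{15}{62}\Big)=\frac49\ln\frac{74}{65}+\frac52\ln\frac{65\cdot710}{74\cdot599}+\frac{100}{31}\ln\frac{7\cdot710}{8\cdot599}<0.05764+0.10083+0.11767=0.27614 .$$
On the other hand, $\frac87\cdot\frac{15}{62}=\frac{60}{217}>0.2764$. ▲

P r o o f  o f  f o r m u l a (27). Let $\eta$ be the difference of two independent semicircular variables of variance 1. Their moments are the Catalan numbers, and their logarithmic energy equals $1/4$. Hence
$$\mathbf E\eta^2=2,\quad\mathbf E\eta^4=10,\quad\mathbf E\eta^6=70,\quad\mathbf E\eta^8=588,\quad-\mathbf E\ln|\eta|=\frac14 .$$
We have $\Sigma(p)=-\mathbf E\ln|2\sin(\zeta/2)|$, where $\zeta=5\eta/4$ and $|\zeta|\le5<2\pi$. For $|\zeta|<2\pi$ all coefficients of the series
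$$\ln\frac{\zeta}{2\sin(\zeta/2)}=\frac{\zeta^2}{24}+\frac{\zeta^4}{2880}+\frac{\zeta^6}{181440}+\frac{\zeta^8}{9676800}+\dots$$
are positive. Keeping the four terms shown, we get
$$\Sigma(p)>\frac14-\ln\frac54+0.13020+0.00847+0.00147+0.00036>0.1673 .\qquad▲$$
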